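\documentclass[12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\Q}{{\mathcal{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}

\begin{frontmatter}

\title{Beyond the Square-Root Bound for Quadratic Residue Codes and Linear Codes Admitting $\PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic residue (QR) codes are among the oldest algebraic codes. For an odd prime power $q=p^m$, the extended QR codes are the only nontrivial codes of length $q+1$ that admit $\PSL(2,q)$ in characteristic different from $p$. The minimum distance $d$ of a QR code of length $q$ satisfies the square-root bound $d\ge\sqrt q$. To our knowledge, only the lower-order terms of this bound have been improved since the 1960s. This paper improves its main term. We prove that, for every odd prime $p$ and over every finite field, an extended QR code of length $n=p+1$ has minimum distance at least $\sqrt{2n}$. The binary codes of lengths $8$, $18$, $32$ and $72$ meet the new bound with equality. Furthermore, we determine the lengths for which the square-root bound is asymptotically tight. If $q$ is a square, it is attained by blocks of a Witt spherical geometry design. For every other $q$ we prove $d^2>6q/5$, and also $d>(\sqrt2-p^{-1/2})\sqrt q$ for codes of characteristic two. The proofs turn a codeword into a weight function on the affine plane over $\gf(q)$ and study a fractional power of its R\'edei polynomial.
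\end{abstract}

\end{frontmatter}

\section{Introduction}

An \emph{$[n,k,d]$ linear code} over a finite field $F$ is a $k$-dimensional subspace of $F^n$ whose least nonzero Hamming weight is $d$. Let $q=p^m$, where $p$ is a prime. Codes of length $q+1$ on which $\PGL(2,q)$ or $\PSL(2,q)$ acts are a classical source of good codes and of $t$-designs. They fall into two classes, according to the characteristic of $F$.

In characteristic $p$, Liu, Ding, Mesnager, Tang and Tonchev \cite{LDMTT} showed that only four trivial codes are invariant under the permutation action of $\PGL(2,q)$. They also found BCH codes with a monomial action of this group, determined their minimum distances, and proved that their minimum weight codewords hold the Witt spherical geometry designs $S(3,\delta+1,\delta^m+1)$ of \cite{Witt}. See \cite{BK26} for recent work in this direction.

In characteristic different from $p$, with $p$ odd, the nontrivial codes admitting $\PSL(2,q)$ are the extended \emph{quadratic residue (QR) codes} \cite{KS80,vLM78,Ward74}. We use this name also for $m>1$, where one often speaks of generalized QR codes. The class contains both Golay codes, and most of the classical $5$-designs from codes come from it \cite{AM69}. The behavior of its minimum distance is a long-standing problem of coding theory \cite[Chapter 16]{MS77}. The minimum distance $d$ of the QR code of length $q$ satisfies the \emph{square-root bound}
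\[
d^2\ge q,
\]
and $d^2-d+1\ge q$ if $q\equiv3\pmod 4$ \cite{AM69,vLM78,MS77}. There are further refinements, based on divisibility of weights and on the case of equality; see \cite{AMS76,Ward98}. All the lower bounds known to us are of the form $(1+o(1))\sqrt q$. When $q$ is a square, van Lint and MacWilliams \cite{vLM78} showed that $d=\sqrt q$. A better main term must therefore use the arithmetic of $q$, and cannot come from an argument that applies equally to all $q$.

In this paper, we obtain such an improvement whenever $q$ is not a square. Our main result (Theorem \ref{thm:prime}) is that the extended QR code of length $n=p+1$, over any finite field, has minimum distance
\begin{equation}\label{eq:main}
d+1\ \ge\ \sqrt{2n}.
\end{equation}
Equality holds for the binary $[8,4,4]$, $[18,9,6]$, $[32,16,8]$ and $[72,36,12]$ codes. We extend \eqref{eq:main} to odd powers of $p$ in Theorem \ref{thm:general}. We then show in Theorem \ref{thm:dichotomy} that either $q$ is a square and $d^2=q$, or $d^2>6q/5$.

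The proofs move from the characteristic of the code to the characteristic $p$ of its coordinates. We use R\'edei's method of lacunary polynomials \cite{Redei}, which was developed for blocking sets and directions by Blokhuis \cite{Blo94} and Sz\H{o}nyi \cite{Sz96}, among others. The closest earlier work is that of Di Benedetto, Solymosi and White \cite{DSW21} on the directions determined by a Cartesian product; see \cite{Yip21} for prime powers. From it we take the idea of specializing the R\'edei polynomial of a product set at an axis direction, where its roots have high multiplicity. That work recovers the bound of Hanson and Petridis \cite{HP21} on the clique number of the Paley graph, which also gains a factor $\sqrt2$ over $\sqrt p$. Those results concern sets that meet lines at most once. Here the lines carry weights that are known only modulo the characteristic $\ell$ of the code. We make use of this information through an $\ell$-th root of the R\'edei polynomial.

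This article is organized as follows. Sec.~\ref{sec:prel} fixes the notation. Sec.~\ref{sec:codes} collects known facts on codes admitting $\PSL(2,q)$, with short proofs valid over all fields. Sec.~\ref{sec:plane} studies weight functions on the affine plane. Sec.~\ref{sec:distance} proves the bounds, and Sec.~\ref{sec:concl} contains concluding remarks.

\section{Preliminaries}\label{sec:prel}

Throughout this paper, $p$ is an odd prime and $q=p^m$. The sets of nonzero squares and of nonsquares in $\gf(q)$ are denoted by $S$ and $N$. Both have size
\[
h=(q-1)/2 .
\]
The quadratic character of $\gf(q)$ is denoted by $\eta$. We let $K$ be a finite field of characteristic $\ell\ne p$ that contains a primitive $p$-th root of unity $\zeta$.

\subsection{Linear codes and their automorphisms}

We regard codewords as functions on the set of coordinate positions. A code \emph{admits} a permutation group $\Gamma$ if every element of $\Gamma$ is the permutation part of a monomial automorphism of the code. The group $\PSL(2,q)$ acts $2$-transitively on $\PG(1,q)=\gf(q)\cup\{\infty\}$. It is generated by $x\mapsto-1/x$ and the stabilizer $\{x\mapsto sx+b: s\in S,\ b\in\gf(q)\}$ of $\infty$.

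The span of a code over an extension field has the same dimension and minimum distance as the code, and admits every group that the code admits. We may therefore work over $K$.

\subsection{Quadratic residue codes}

Put $\psi(x)=\zeta^{\tr(x)}$, where $\tr$ is the absolute trace of $\gf(q)$. For a function $c:\gf(q)\to K$, let
\[
\widehat c(t)=\sum_{a\in\gf(q)}c(a)\psi(ta),\qquad\text{so that}\qquad c(x)=q^{-1}\sum_{t\in\gf(q)}\widehat c(t)\psi(-tx).
\]
The \emph{QR code} of length $q$ over $K$ is
\[
\Q=\{c:\ \widehat c(t)=0\text{ for all }t\in S\}.
\]
It has dimension $(q+1)/2$ and is invariant under the maps $x\mapsto sx+b$ with $s\in S$. Using $N$ in place of $S$ gives an equivalent code. The \emph{extended code} $\overline\Q$ is obtained by adjoining the coordinate $c(\infty)=\sum_a c(a)$. Up to equivalence, the QR codes over smaller fields, such as the binary codes for $p\equiv\pm1\pmod 8$, span these codes over $K$. We always write $d$ for the minimum distance of $\Q$.

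The Gauss sum $G=\sum_{s\in\gf(q)}\psi(s^2)$ satisfies $G^2=\eta(-1)q$, and $\sum_s\psi(xs^2)=\eta(x)G$ for $x\neq0$. These identities hold in $\Z[e^{2\pi i/p}]$ and hence in $K$. In particular, $G\ne0$.

\subsection{Fractional powers of power series}

Let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$, and let $R$ be $\gf(q)$ or $\gf(q)[Y]$. If $p\nmid M$, every $H\in1+TR[[T]]$ has a unique $M$-th root in $1+TR[[T]]$. Hence $H^e$ is defined for all $e\in\Z_{(p)}$. The usual rules for exponents and derivatives hold, and taking powers commutes with substituting a value for $Y$. For $z\in R$ we have
\[
(1-zT)^e=\sum_{j\ge0}\binom ej(-z)^jT^j,\qquad (1-zT)^{pe}=(1-z^pT^p)^e,
\]
where $\binom ej\in\Z_{(p)}$ is reduced modulo $p$.

\section{Codes admitting $\PSL(2,q)$ in characteristic different from $p$}\label{sec:codes}

The results of this section are known; see \cite{KS80,vLM78,MS77,Ward74}. The first is the Gleason--Prange theorem, which shows that $\overline\Q$ admits $\PSL(2,q)$.

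\begin{lemma}\label{lem:GP}
For $c\in\Q$, define $c^*(0)=q^{-1}\sum_ac(a)$ and $c^*(x)=-\eta(x)G^{-1}c(-1/x)$ for $x\ne0$. Then $c^*\in\Q$ and $\sum_xc^*(x)=c(0)$.
\end{lemma}

\begin{proof}
Fix $\nu$ with $-\nu\in N$. The code $\Q$ is spanned by the words $e_s(x)=\psi(\nu s^2x)$, where $s\in\gf(q)$. By Fourier inversion, it is also spanned by the words
\[
g_u=\sum_{s\in\gf(q)}\psi(2\nu su)\,e_s,\qquad u\in\gf(q).
\]
For $x\ne0$, completing the square gives $g_u(x)=\eta(\nu x)G\,\psi(-\nu u^2/x)$. Thus $g_u(-1/x)=-\eta(x)G\,e_u(x)$. Moreover, $\sum_ag_u(a)=q$ and $e_u(0)=1$. Hence $g_u^*=e_u\in\Q$. Finally, $\sum_xe_u(x)$ and $g_u(0)$ are both equal to $q$ if $u=0$, and to $0$ otherwise. The lemma follows by linearity.
\end{proof}

\begin{lemma}\label{lem:odd}
Every $c\in\Q$ of weight $d$ satisfies $\sum_ac(a)\ne0$. The code $\overline\Q$ has minimum distance $d+1$.
\end{lemma}

\begin{proof}
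Let $c\in\Q$ be nonzero with $\sum_ac(a)=0$. After a translation, $c(0)\ne0$. By Lemma \ref{lem:GP}, $c^*$ is a nonzero codeword of weight $\wt(c)-1$. Hence $\wt(c)\ge d+1$, and both assertions follow.
\end{proof}

For $x,y\in\gf(q)$, let $L_{y,x}$ be the line $\{(a,b)\in\gf(q)^2: a+yb=x\}$. The following lemma is the source of the square-root bound.

\begin{lemma}\label{lem:lines}
Let $c\in\Q$ and $\sigma=\sum_ac(a)$. For all $y\in N$ and $x\in\gf(q)$,
\[
\sum_{(a,b)\in L_{y,x}}c(a)c(b)=\sigma^2/q .
\]
In particular, $d^2\ge q$.
\end{lemma}

\begin{proof}
As a function of $x$, the left side has Fourier transform $\widehat c(t)\widehat c(yt)$. This equals $\sigma^2$ for $t=0$. It vanishes for $t\ne0$, since one of $t$ and $yt$ lies in $S$. This proves the identity. If $c$ has weight $d$ and support $A$, then $\sigma\ne0$ by Lemma \ref{lem:odd}. So $A\times A$ meets each of the $q$ parallel lines $L_{y,x}$.
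\end{proof}

\begin{proposition}\label{prop:square}
If $q=\delta^2$, then $d=\delta$, and some minimum weight codeword of $\overline\Q$ is supported on a block of the Witt spherical geometry design $S(3,\delta+1,\delta^2+1)$.
\end{proposition}

\begin{proof}
Let $\beta\in N$. Since $\gf(\delta)^*\subseteq S$, the set $\beta\,\gf(\delta)$ is disjoint from $S$. Its annihilator under the trace form is $\alpha\,\gf(\delta)$ for some $\alpha\neq0$. The indicator function of $\alpha\,\gf(\delta)$ has Fourier transform supported on $\beta\,\gf(\delta)$, so it lies in $\Q$. Its extension has support $\alpha\,\gf(\delta)\cup\{\infty\}$, which is an image of $\PG(1,\delta)$ under $\PGL(2,q)$. Lemma \ref{lem:lines} gives $d\geq\delta$.
\end{proof}

\begin{proposition}\label{prop:class}
Let $q>3$, and let $\C$ be a linear code over $K$ on $\PG(1,q)$ with $2\le\dim\C\le q-1$. If $\C$ admits $\PSL(2,q)$, then $\C$ is monomially equivalent to $\overline\Q$.
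\end{proposition}

\begin{proof}
The group permutes the indecomposable components of $\C$ and is $2$-transitive. As $\C$ is neither zero nor the whole space, $\C$ is indecomposable. So its diagonal automorphisms are scalar. Hence every map $x\mapsto sx+b$ with $s\in S$ lifts to a unique automorphism with multiplier $1$ at $\infty$, and these lifts form a group. The translations act regularly on $\gf(q)$, so after rescaling the coordinates their lifts are permutations. The lift of $x\mapsto sx$ normalizes them, so its multipliers are constant on $\gf(q)$.

It follows that the codes obtained by puncturing and by shortening $\C$ at $\infty$ are invariant under all the maps $x\mapsto sx+b$. Each of them is therefore of the form $\{c:\widehat c=0\text{ on }Z\}$, where $Z$ is a union of some of the sets $\{0\}$, $S$ and $N$. By transitivity, neither $\C$ nor its dual has a word of weight $1$. So the two codes have dimensions $\dim\C$ and $\dim\C-1$. Since $h>1$, their zero sets are $Z$ and $Z\cup\{0\}$ with $0\notin Z$. The bounds on $\dim\C$ force $Z=S$ or $Z=N$. The coordinate at $\infty$ vanishes exactly when $\sum_ac(a)=0$, so it is a nonzero multiple of this sum.
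\end{proof}

\section{Weight functions on the affine plane}\label{sec:plane}

A \emph{weight function} is a map $w$ from $\gf(q)^2$ to the nonnegative integers. We write $w(L)$ for the sum of its values on a line $L$, and $|w|$ for the sum of all its values. We abbreviate $w(L_{0,a})=\sum_bw(a,b)$ to $w(a)$.

\begin{definition}
Let $M$ be a positive integer prime to $p$, and let $\rho\ge0$ be an integer. A weight function $w$ is \emph{$(M,\rho)$-regular} if
\[
w(L_{y,x})\in\{\rho,\ \rho+M,\ \rho+2M,\ \ldots\}\qquad\text{for all }y\in N\text{ and }x\in\gf(q).
\]
Its \emph{excess} is the nonnegative integer $k=(|w|-\rho q)/M$.
\end{definition}

The following lemma transfers information from the directions $y\in N$ to the direction $y=0$.

\begin{lemma}\label{lem:redei}
Let $w$ be $(M,\rho)$-regular with excess $k$. Then there is a polynomial $f\in\gf(q)[T]$ of degree at most $k$ such that
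\[
f(T)\equiv\prod_{a\in\gf(q)}(1-aT)^{w(a)/M}\pmod{T^h}.
\]
\end{lemma}

\begin{proof}
Consider the power series
\[
F(T,Y)=\prod_{a,b\in\gf(q)}\bigl(1-(a+Yb)T\bigr)^{w(a,b)/M}=\sum_{j\ge0}F_j(Y)T^j .
\]
By the binomial expansion, $F_j$ is a polynomial of degree at most $j$. Let $y\in N$, and write $w(L_{y,x})=\rho+Mk_x$. The $k_x$ are nonnegative integers with sum $k$. Since $\prod_{x\in\gf(q)}(1-xT)=1-T^{q-1}$, we get
\[
F(T,y)=(1-T^{q-1})^{\rho/M}\prod_{x\in\gf(q)}(1-xT)^{k_x}.
\]
Hence $F_j(y)=0$ for $k<j<q-1$. If $k<j<h$, then $F_j$ has $h$ roots and degree less than $h$, so $F_j=0$. Thus $f=\sum_{j\le k}F_j(0)T^j$ is congruent to $F(T,0)$ modulo $T^h$, as required.
\end{proof}

The next lemma shows that a sufficiently good polynomial approximation to a product of fractional powers has roots of prescribed multiplicity.

\begin{lemma}\label{lem:lacunary}
Let $E\subseteq\gf(q)^*$, let $e_a\in\Z_{(p)}$ for $a\in E$, and let $j\ge0$ and $s\ge1$ be integers. Suppose that $f\in\gf(q)[T]$ satisfies
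\[
f\equiv\prod_{a\in E}(1-aT)^{e_a}\pmod{T^s}\qquad\text{and}\qquad\deg f+|E|\,p^j<s .
\]
Put $P=p^{j+1}$, and let $r_a\in\{0,\ldots,P-1\}$ be the residue of $e_a$ modulo $P$. Then
\[
f(T)=g(T^P)\prod_{a\in E}(1-aT)^{r_a}\qquad\text{for some }g\in\gf(q)[T].
\]
\end{lemma}

\begin{proof}
Put
\[
u=\prod_{a\in E}(1-aT),\qquad v=-u\sum_{a\in E}\frac{e_aa}{1-aT}.
\]
Then $v$ is a polynomial of degree less than $|E|$, and $\Phi=\prod_a(1-aT)^{e_a}$ satisfies $u\Phi'=v\Phi$. So $uf'-vf$ is divisible by $T^{s-1}$. Its degree is at most $\deg f+|E|-1\le s-2$. Hence $uf'=vf$.

Let $t_a\in\{0,\ldots,p-1\}$ be the residue of $e_a$ modulo $p$. The polynomial $\Phi_0=\prod_a(1-aT)^{t_a}$ satisfies the same differential equation. So the rational function $f/\Phi_0$ has derivative zero, and it is a $p$-th power. Its finite poles have order less than $p$, so it has none. Thus $f=\Phi_0\,g_1(T^p)$ for a polynomial $g_1$. This proves the lemma for $j=0$.

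For $j\ge1$ we use induction. Dividing the given congruence by $\Phi_0$ and writing $X=T^p$, we obtain
\[
g_1(X)\equiv\prod_{a\in E}(1-a^pX)^{(e_a-t_a)/p}\pmod{X^{\lceil s/p\rceil}}.
\]
The elements $a^p$ are distinct, and
\[
\deg g_1+|E|\,p^{j-1}\le(\deg f+|E|\,p^j)/p<\lceil s/p\rceil .
\]
By induction, $g_1(X)=g(X^{p^j})\prod_a(1-a^pX)^{r'_a}$, where $r'_a$ is the residue of $(e_a-t_a)/p$ modulo $p^j$. Since $r_a=t_a+pr'_a$, the lemma follows.
\end{proof}

We are now ready to prove the main result of this section.

\begin{proposition}\label{prop:key}
Let $w$ be $(M,\rho)$-regular with excess $k$, and supported on $A\times\gf(q)$, where $0\in A$. Let $P=p^{j+1}$ with $0\le j<m$. For $a\in A$, define $r_a\in\{0,\ldots,P-1\}$ by $Mr_a\equiv w(a)\pmod P$. If
\[
k+(|A|-1)p^j<h,
\]
then $\sum_{a\in A}r_a\le k$.
\end{proposition}

\begin{proof}
Take $f$ from Lemma \ref{lem:redei}, and apply Lemma \ref{lem:lacunary} with $E=A\setminus\{0\}$, $e_a=w(a)/M$ and $s=h$. We find that $\deg f\ge\sum_{a\in E}r_a$ and $\deg f\equiv\sum_{a\in E}r_a\pmod P$. On the other hand, $Mk=\sum_{a\in A}w(a)-\rho q$ and $P$ divides $q$. So $k\equiv\sum_{a\in A}r_a\pmod P$. The nonnegative integer $k-\deg f$ is therefore congruent to $r_0$ modulo $P$, and is at least $r_0$. Hence $k\ge r_0+\deg f\ge\sum_{a\in A}r_a$.
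\end{proof}

\section{The minimum distances of quadratic residue codes}\label{sec:distance}

In this section, $c\in\Q$ is a codeword of weight $d$ with support $A$. After a translation we may assume that $0\in A$. We put $\sigma=\sum_ac(a)$ and $\kappa=\sigma^2/q$. Both are nonzero by Lemma \ref{lem:odd}.

For $z\in\gf(\ell)$, let $\langle z\rangle$ be its representative in $\{0,\ldots,\ell-1\}$. To each $\gf(\ell)$-linear map $\varphi:K\to\gf(\ell)$ with $\varphi(\kappa)\ne0$ we attach
\[
w_\varphi(a,b)=\bigl\langle\varphi\bigl(c(a)c(b)\bigr)\bigr\rangle,\qquad\rho_\varphi=\langle\varphi(\kappa)\rangle\ge1 .
\]
For a binary codeword, $w_\varphi$ is the indicator function of $A\times A$.

\begin{lemma}\label{lem:pair}
The weight function $w_\varphi$ is $(\ell,\rho_\varphi)$-regular and supported on $A\times A$. Its excess $k_\varphi$ satisfies $k_\varphi+k_{-\varphi}\le d^2-q$.
\end{lemma}

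\begin{proof}
By Lemma \ref{lem:lines}, $w_\varphi(L_{y,x})\equiv\rho_\varphi\pmod\ell$ for $y\in N$. As $w_\varphi(L_{y,x})\ge0$ and $\rho_\varphi<\ell$, regularity follows. We have $\langle z\rangle+\langle-z\rangle=\ell$ for $z\ne0$. Hence $|w_\varphi|+|w_{-\varphi}|\le\ell d^2$ and $\rho_\varphi+\rho_{-\varphi}=\ell$, which gives the inequality.
\end{proof}

\begin{theorem}\label{thm:general}
Let $q=p^{2i+1}$. Assume that $i=0$ or $p>2(\ell-1)^2$. Then
\[
d^2+2(d-1)p^i\ge2q-1 .
\]
In particular, $d>(\sqrt2-p^{-1/2})\sqrt q$. The hypothesis always holds if $\ell=2$.
\end{theorem}

\begin{proof}
Suppose that $d^2+2(d-1)p^i<2q-1$. Then
\[
d^2<2q\qquad\text{and}\qquad\frac{d^2-q}2<h-(d-1)p^i .
\]
Put $P=p^{i+1}=\sqrt{pq}$. Take any $\varphi$ with $\varphi(\kappa)\ne0$; its choice will be restricted in Case 2. By Lemma \ref{lem:pair}, after replacing $\varphi$ by $-\varphi$ if necessary, the function $w=w_\varphi$ has excess $k\le(d^2-q)/2$. Hence
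\begin{equation}\label{eq:small}
k+(d-1)p^i<h .
\end{equation}
Define $r_a\in\{0,\ldots,P-1\}$ by $\ell r_a\equiv w(a)\pmod P$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:sum}
\sum_{a\in A}r_a\le k .
\end{equation}
Note also that $w(a)\le(\ell-1)d$ for all $a$. We consider two cases.

\emph{Case 1: $(\ell-1)d<P$.} Then $w(a)$ is the least nonnegative residue of $\ell r_a$ modulo $P$, so $\ell r_a\ge w(a)$. Summing over $A$, we obtain
\[
\ell\sum_{a\in A}r_a\ge|w|=\ell k+\rho_\varphi q>\ell k ,
\]
which contradicts \eqref{eq:sum}.

\emph{Case 2: $(\ell-1)d\ge P$.} Since $d^2<2q$, this forces $p<2(\ell-1)^2$. Hence $\ell$ is odd, $i=0$, and $P=q=p$. We choose $\varphi$ at the outset so that
\[
\varphi\bigl(c(0)\sigma\bigr)=p(\ell-1)/2\ \text{ in }\gf(\ell)\qquad\text{and}\qquad\varphi(\kappa)\ne0 .
\]
This is possible because the prescribed value is nonzero. Indeed, the second condition follows from the first if $c(0)\sigma$ and $\kappa$ are linearly dependent over $\gf(\ell)$, and can be imposed separately otherwise. After the possible change of sign, we have
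\[
w(0)\equiv\pm p(\ell-1)/2\pmod\ell .
\]
Write $\ell r_0=w(0)+tp$ with $t\in\Z$. Then $t\equiv\mp(\ell-1)/2\pmod\ell$, so $|t|\ge(\ell-1)/2$. By \eqref{eq:small}, $k+d\le h<p/2$. Thus $w(0)\le(\ell-1)d<(\ell-1)p/2$, and $r_0\ge0$ excludes $t\le-(\ell-1)/2$. Therefore $t\ge(\ell-1)/2$. Since $p<\ell d$, we get
\[
r_0\ \ge\ \frac{(\ell-1)p}{2\ell}\ =\ \frac p2-\frac p{2\ell}\ >\ \frac p2-d\ >\ k ,
\]
which again contradicts \eqref{eq:sum}.

This proves the first inequality. It implies $(d+p^i)^2>2q$, and the second one follows because $p^i=\sqrt{q/p}$.
\end{proof}

The case $i=0$, which has no restriction on the alphabet, is our main result.

\begin{theorem}\label{thm:prime}
Let $p$ be an odd prime. Every extended QR code of length $n=p+1$, over any finite field of characteristic different from $p$, has minimum distance at least $\sqrt{2n}$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:general} with $i=0$ gives $(d+1)^2\ge2p+2$. Now apply Lemma \ref{lem:odd}.
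\end{proof}

The following theorem holds for all lengths and all alphabets. It shows that the square-root bound can be approached only when $q$ is a square.

\begin{theorem}\label{thm:dichotomy}
If $q$ is a square, then $d^2=q$. If $q$ is not a square, then $d^2>6q/5$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:square}. Let $q=p^{2i+1}$, and suppose that $d^2\le6q/5$. By Lemma \ref{lem:lines}, the indicator function of $A\times A$ is $(1,1)$-regular. Its excess is $k=d^2-q\le q/5$, and its row sums over $A$ are all equal to $d$.

Let $0\le j\le i$ and $P=p^{j+1}$. If $dp^j\le3q/10$, then $k+(d-1)p^j\le q/2-1<h$. In that case Proposition \ref{prop:key} gives $d\,(d-P\lfloor d/P\rfloor)\le d^2-q$, that is,
\begin{equation}\label{eq:floor}
q\le dP\lfloor d/P\rfloor .
\end{equation}

First let $p\ge17$, and take $j=i$. Then $dp^j\le q\sqrt{6/(5p)}<3q/10$. But $d<\sqrt{pq}=P$, so \eqref{eq:floor} fails.

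Next let $p\le13$ and $i\ge1$, and take $j=i-1$. Then $dp^j\le q\sqrt{6/5}\,p^{-3/2}<3q/10$. With $x=d/p^i$, inequality \eqref{eq:floor} reads $p\le x\lfloor x\rfloor$, while $x^2\le6p/5$. For $p=3,5,7,11,13$, the latter gives $x<1.9,\ 2.45,\ 2.9,\ 3.64,\ 3.95$, respectively. In each case $x\lfloor x\rfloor<p$, a contradiction.

Finally, if $p\le13$ and $i=0$, then the interval $[p,6p/5]$ contains no perfect square. This contradicts $d^2\ge p$.
\end{proof}

Combining these theorems with Lemma \ref{lem:odd} and Proposition \ref{prop:class}, we obtain a statement that refers only to the group.

\begin{corollary}\label{cor:group}
Let $q=p^m>3$ be odd. Let $\C$ be a $[q+1,k,D]$ code with $2\le k\le q-1$ over a finite field of characteristic different from $p$, and suppose that $\C$ admits $\PSL(2,q)$ in its action on $\PG(1,q)$. Then $D=\sqrt q+1$ if $m$ is even, $D>\sqrt{6q/5}+1$ if $m$ is odd, and $D\ge\sqrt{2(q+1)}$ if $m=1$.
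\end{corollary}

\begin{example}
The extended binary QR codes for $p=7,17,31,71$ have minimum distances $4,6,8,12$ \cite[Chapter 16]{MS77}. Each of them meets Theorem \ref{thm:prime} with equality.

For $p=17$, a shift of the generator polynomial $x^8+x^5+x^4+x^3+1$ has support $A=\{0,\pm1,\pm4\}$. The indicator function of $A\times A$ is $(2,1)$-regular with excess $k=4$, and $h=8$. In agreement with Lemma \ref{lem:redei},
\[
\prod_{a\in A}(1-aT)^{5/2}=(1-T^4)^{5/2}\equiv1-\tfrac52T^4\pmod{T^8}.
\]
Here $k+|A|-1=h$ and $r_a=11>k$, so the strict inequality in the hypothesis of Proposition \ref{prop:key} cannot be relaxed.

For $p=8191$, the bound $d^2-d+1\ge p$ gives $d\ge91$, whereas Theorem \ref{thm:prime} gives $d\ge127$.
\end{example}

\section{Summary and concluding remarks}\label{sec:concl}

We have studied the minimum distances of the codes of length $q+1$ that admit $\PSL(2,q)$ in characteristic different from $p$. The results of this paper are as follows.
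\begin{itemize}
\item Theorem \ref{thm:prime} gives the bound $\sqrt{2n}$ for all extended QR codes of length $n=p+1$ over all finite fields. It is attained for $n=8,18,32,72$.
\item Theorem \ref{thm:general} gives the same main term for all odd powers of $p$, when the characteristic of the alphabet is fixed and $p\to\infty$.
\item Theorem \ref{thm:dichotomy} shows that the square-root bound is asymptotically tight only for square $q$, where it is attained on blocks of a Witt spherical geometry design.
\end{itemize}

We have not improved the exponent $1/2$. Lemma \ref{lem:redei} gives no information once the excess reaches $h$, which for binary codes happens near $d^2=2q$. Whether $d/\sqrt p$ tends to infinity remains open, and so does the question whether some sequence of QR codes over a fixed field is asymptotically good. It would also be interesting to know whether $8$, $18$, $32$ and $72$ are the only lengths for which equality holds in Theorem \ref{thm:prime}.

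\end{document}
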